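\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\msi}{\mathscr{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\mathrm{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A congruence modulo $2$ for central $L$-values of quadratic twists of the Gross curves}
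\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\equiv 7 \bmod 8$ be a prime, and let $A$ be the Gross elliptic curve over the Hilbert class field $H$ of $K=\BQ(\sqrt{-q})$. We give a short proof that $L(A^{(R)}/H,1)\neq 0$ whenever $R$ is a product of distinct primes which are $\equiv 1 \bmod 4$ and inert in $K$. The result is due to Coates and Li for $q\equiv 7\bmod 16$, and to Kezuka and Li for $q\equiv 15 \bmod 16$, in both cases by Iwasawa theory. Here it follows from the duplication formula for the Weierstrass zeta function and a count of residue classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\equiv 7 \bmod 8$ be a prime, and regard $K=\BQ(\sqrt{-q})$ as a subfield of $\BC$. We denote by $\CO_K$ its ring of integers, by $h$ its class number, and by $H=K(j)$ its Hilbert class field, where $j=j(\CO_K)$. Let $A$ be the curve of Gross \cite{Gross78}, that is, the $\BQ$-curve over $\BQ(j)$ having complex multiplication by $\CO_K$ and minimal discriminant $(-q^3)$. Define $\fR$ to be the set of products $R=r_1\cdots r_k$ of $k\geq 0$ distinct primes, each of which is $\equiv 1 \bmod 4$ and inert in $K$. For such an $R$, let $A^{(R)}/H$ be the quadratic twist of $A/H$ by $R$. The purpose of this note is to give an elementary proof of the following result.

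\begin{thm}\label{main}
For every prime $q\equiv 7 \bmod 8$ and every $R\in\fR$, the value $L(A^{(R)}/H,1)$ is non-zero.
\end{thm}

\noindent The case $R=1$ is a theorem of Rohrlich \cite{Ro1}, reproved by Rodriguez Villegas \cite{RV}, and the case $q=7$ is in \cite{CLTZ}. Coates and Li \cite{CL2}, \cite{CL} proved the theorem for $q\equiv 7\bmod 16$, and Kezuka and Li \cite{KL} for $q\equiv 15\bmod 16$. These last two proofs first find the $2$-adic valuation of an untwisted Hecke $L$-value, using a main conjecture of Iwasawa theory at the prime $2$ for the restriction of scalars of $A$ to $K$. They then reach the twists by an extension of Zhao's induction \cite{Zhao} on $k$, which in \cite{CL2} also requires a result of Buhler and Gross \cite{BG} on the Galois action on $L$-values.

The proof below uses no Iwasawa theory, no descent, no Galois action on $L$-values, and no induction on $k$, and it does not assume the case $R=1$. The main point is that, for a suitably scaled lattice, the Eisenstein series of weight one is equal to $1/2$, up to a $2$-integral error, at \emph{every} non-zero division point of odd order. A sum of such values is therefore known, up to the same error, once we know the parity of the number of its terms. This determines the normalized Hecke $L$-values modulo $2$ (Theorem \ref{cong}), and the answer is non-zero because $h$ is odd. The exact valuation found in \cite{CL2} and \cite{KL} comes out as well (Corollary \ref{val}).

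Several of the ingredients have antecedents. The closest is \S3 of Coates, Kim, Liang and Zhao \cite{CKLZ}, where the addition formula is used to show that twice these Eisenstein values are integral above $2$. What we add is their residue modulo $2$, and its use for counting. The link between Eisenstein series of weight one and slopes of lines through division points is classical, and is studied systematically in \cite{KM}. Proposition \ref{formula} is Zhao's averaging identity in inverted form. Finally, the facts about the field of values of the Hecke character in Lemma \ref{trace} are well known (see \cite{Gross78}, \cite{Ro2}), and we include their short proof.

\section{Preliminaries}

Since $q$ is a prime $\equiv 7\bmod 8$, the units of $\CO_K$ are $\pm1$, the prime $2$ splits in $K$, and $h$ is odd by genus theory. Put $\fq=\sqrt{-q}\,\CO_K$, and let $\epsilon$ be the quadratic residue symbol of $\CO_K/\fq=\BF_q$. As $\epsilon(-1)=-1$, a principal ideal prime to $\fq$ has exactly one generator $\alpha$ with $\epsilon(\alpha)=1$. Thus there are precisely $h$ homomorphisms $\phi$ from the group of fractional ideals of $K$ prime to $\fq$ into $\BC^\times$ which satisfy
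$$
\phi(\alpha\CO_K)=\epsilon(\alpha)\alpha .
$$
Since $\phi(\fa)^h$ generates $\fa^h$, we have $\phi(\fa)\ov{\phi}(\fa)=N\fa$, and $\phi(\fa)$ is an algebraic integer when $\fa$ is integral.

From now on we fix $R=r_1\cdots r_k\in\fR$, and the letter $r$ always denotes one of the $r_i$. For a positive divisor $d$ of $R$, an integral ideal $\fb$, and $\alpha\in\CO_K$, we define the Jacobi symbols
$$
\chi_d(\fb)=\left(\frac{N\fb}{d}\right),\qquad \chi_d(\alpha)=\left(\frac{N\alpha}{d}\right).
$$
As $r$ is inert and the norm from $\BF_{r^2}$ to $\BF_r$ is surjective, $\chi_r$ is the quadratic residue symbol of $\CO_K/r\CO_K=\BF_{r^2}$. By quadratic reciprocity, $\chi_R$ is the primitive character attached to $K(\sqrt{R})/K$. We put $\phi_R=\phi\chi_R$, a Hecke character of conductor $R\fq$.

By the construction of $A$ in \cite{Gross78} (see also \cite{BG}), the Grossencharacter of $A/H$ is $\phi\circ N_{H/K}$, for any of the $h$ characters $\phi$. Hence that of $A^{(R)}/H$ is $\phi_R\circ N_{H/K}$. The characters $\phi$ are the twists of any one of them by the characters of $\mathrm{Gal}(H/K)$, so Deuring's theorem gives $L(A^{(R)}/H,s)=\prod_\phi L(\phi_R,s)L(\ov{\phi}_R,s)$. In particular,
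\begin{equation}\label{deuring}
L(A^{(R)}/H,1)=\prod_{\phi}|L(\ov{\phi}_R,1)|^2 .
\end{equation}
We therefore fix an arbitrary one of the $\phi$, and must show that $L(\ov{\phi}_R,1)\neq 0$.

Let $\msi\subset\BC$ be the ring of algebraic numbers which are integral at all places above $2$. It is integrally closed in $\BC$, and stable under Galois conjugation. For complex numbers $a$ and $b$, we write $a\equiv b\bmod 2\msi$ if $a-b\in 2\msi$. A quotient of two odd integers is a unit of $\msi$, and is $\equiv 1\bmod 2\msi$. Choose a set $\fC$ of $h$ integral ideals prime to $2qR$ which represent the ideal classes of $K$, with $\CO_K\in\fC$, and define
$$
S=\sum_{\fa\in\fC}\phi(\fa)\in\msi .
$$
Let $T$ be the $K$-vector space spanned by the $\phi(\fa)$ with $\fa\in\fC$. It contains every value of $\phi$. Thus it is a finite dimensional $K$-subalgebra of $\BC$, and hence a field.

\begin{lem}\label{trace}
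We have $\Tr_{T/K}(S)=[T:K]=h$. Consequently $S\not\equiv 0\bmod 2\msi$.
\end{lem}

\begin{proof}
Let $\fc$ be a fractional ideal prime to $\fq$ whose class has order $n>1$, and put $t=\phi(\fc)$. Then $\beta=t^n$ lies in $K$ and generates $\fc^n$. Let $m=[K(t):K]\leq n$. The equation $N_{K(t)/K}(t)^n=\beta^m$ shows that $N_{K(t)/K}(t)$ generates $\fc^m$, which forces $m=n$. So $X^n-\beta$ is the minimal polynomial of $t$ over $K$, and $\Tr_{T/K}(t)=0$.

It follows that, for $\fa,\fa'\in\fC$, the trace of $\phi(\fa)/\phi(\fa')$ is $[T:K]$ if $\fa=\fa'$, and is $0$ otherwise. Hence the $\phi(\fa)$ are linearly independent over $K$, so that $[T:K]=h$, and $\Tr_{T/K}(S)=\Tr_{T/K}(1)=h$. If $S$ were in $2\msi$, then so would be its trace, which is impossible because $h$ is odd.
\end{proof}

\section{A congruence for the Eisenstein series of weight one}

We begin by choosing a period. The curve $A$ has good reduction at each place above $2$, and, because $2$ splits in $K$, this reduction is ordinary by Deuring's criterion (\cite{Lang}, Chapter 13, Theorem 12). In characteristic $2$ a curve with invariant $0$ is supersingular. Hence $j$, and with it $j-1728$, is a unit of $\msi$. The equation
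\begin{equation}\label{model}
y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac{1}{j-1728}
\end{equation}
therefore has coefficients in $\msi$. Its discriminant is $j^2/(j-1728)^3$, and its invariant is $j$. So the period lattice of the differential $dx/(2y+x)$ is $\CL=\Omega\CO_K$ for some $\Omega\in\BC^\times$, and \eqref{model} is parametrized by
\begin{equation}\label{param}
\wp(z)=x+\tfrac{1}{12},\qquad \wp'(z)=2y+x .
\end{equation}
Here and below, $\wp$ and $\zeta$ are the Weierstrass functions of $\CL$.

We need one classical analytic fact (\cite{GS}, \S1, especially Proposition 1.5). For $z\notin\CL$, the series
$$
H_1(z,s)=\sum_{w\in\CL}\frac{\ov{z+w}}{|z+w|^{2s}}\qquad(\Re(s)>3/2)
$$
extends to an entire function of $s$, and its value $\CE_1^*(z)=H_1(z,1)$ satisfies
\begin{equation}\label{kron}
\CE_1^*(z)=\zeta(z)-c_1z-c_2\ov{z},
\end{equation}
with constants $c_1,c_2$ depending only on $\CL$. By its definition, $\CE_1^*(z)$ depends only on $z$ modulo $\CL$.

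\begin{lem}\label{key}
If $z$ is a non-zero element of odd order in $\BC/\CL$, then $2\CE_1^*(z)\equiv 1\bmod 2\msi$.
\end{lem}

\begin{proof}
Let $P$ be the point of \eqref{model} corresponding to $z$, and let $\lambda=dy/dx$ be the slope of the tangent at $P$, which is finite since $2P\neq 0$. The group law on \eqref{model} gives
$$
\lambda^2+\lambda=x(2P)+2x(P).
$$
On a Weierstrass equation which is integral at a place above $2$, the non-zero points of odd order have coordinates integral at that place (\cite{Sil}, Theorem VII.3.4). So the right hand side is in $\msi$, and therefore $\lambda\in\msi$. On the other hand, by \eqref{kron}, the duplication formula for $\zeta$, and \eqref{param},
$$
\CE_1^*(2z)-2\CE_1^*(z)=\zeta(2z)-2\zeta(z)=\frac{\wp''(z)}{2\wp'(z)}=\frac12\cdot\frac{d(2y+x)}{dx}=\lambda+\frac12 .
$$
Thus the function $F=\CE_1^*+\frac12$ satisfies $F(2z)-2F(z)=\lambda\in\msi$. Applying this to $z,2z,4z,\dots$, we find that $F(2^nz)-2^nF(z)\in\msi$ for all $n\geq 1$. Since $z$ has odd order, we can choose $n\geq 1$ with $2^nz=z$ in $\BC/\CL$. Then $(1-2^n)F(z)\in\msi$, and so $F(z)\in\msi$, which is the assertion.
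\end{proof}

Call a subset $X$ of $\CO_K$ \emph{admissible} if $0\notin X$ and $X$ is a union of residue classes modulo $M\CO_K$ for some odd positive integer $M$. If there are $m$ of these classes, the density $\delta(X)=m/M^2$ does not depend on the choice of $M$. We put
$$
Z(X,s)=\sum_{\alpha\in X}\frac{\ov{\alpha}}{|\alpha|^{2s}}\qquad(\Re(s)>3/2).
$$

\begin{prop}\label{density}
If $X$ is admissible, then $Z(X,s)$ extends to an entire function, and
$$
2Z(X,1)/\Omega\equiv\delta(X)\bmod 2\msi .
$$
\end{prop}

\begin{proof}
Let $b_1,\dots,b_m$ represent the classes modulo $M\CO_K$ which make up $X$, and put $\rho=\Omega/M$. The points $b_i\rho$ are non-zero and of odd order in $\BC/\CL$, and
$$
\sum_{i=1}^m H_1(b_i\rho,s)=\ov{\rho}\,|\rho|^{-2s}Z(X,s).
$$
This gives the continuation. Setting $s=1$ and using Lemma \ref{key}, we obtain
\[
\frac{2Z(X,1)}{\Omega}=\frac1M\sum_{i=1}^m2\CE_1^*(b_i\rho)\equiv\frac mM\equiv\frac{m}{M^2}\bmod 2\msi. \qedhere
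\]
\end{proof}

\section{The counting argument}

For $\fa\in\fC$ and a positive divisor $d$ of $R$, define
$$
X_{\fa,d}=\{\alpha\in\fa\ :\ \epsilon(\alpha)=1,\ \text{and}\ \chi_r(\alpha)=1\ \text{for all}\ r\mid d\}.
$$
This set is admissible, with $M=qd\cdot N\fa$, and the Chinese remainder theorem gives
\begin{equation}\label{count}
\delta(X_{\fa,d})=\frac{1}{N\fa}\cdot\frac{q-1}{2q}\cdot\prod_{r\mid d}\frac{r^2-1}{2r^2}\equiv
\begin{cases}1\bmod 2\msi&\text{if } d=1,\\ 0\bmod 2\msi&\text{if } d>1,\end{cases}
\end{equation}
because $(q-1)/2$ is odd and $(r^2-1)/2$ is even. The $L$-value is expressed in terms of these sets as follows.

\begin{prop}\label{formula}
We have
$$
L(\ov{\phi}_R,1)=2^k\sum_{\fa\in\fC}\phi_R(\fa)\sum_{d\mid R}u_d\,Z(X_{\fa,d},1),\qquad\text{where}\quad u_d=\prod_{r\mid R/d}\left(-\frac{r+1}{2r}\right).
$$
\end{prop}

\begin{proof}
Assume first that $\Re(s)>3/2$. The relation $\fa\fb=\alpha\CO_K$ gives a bijection between the elements $\alpha$ of $X_{\fa,1}$ and the integral ideals $\fb$ prime to $\fq$ in the class of $\fa^{-1}$. Under it, $\phi_R(\fa)\phi_R(\fb)=\chi_R(\alpha)\alpha$. Since $\phi_R(\fa)\ov{\phi}_R(\fa)=N\fa$, we get
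\begin{equation}\label{classes}
L(\ov{\phi}_R,s)=\sum_{\fa\in\fC}\phi_R(\fa)(N\fa)^{s-1}\sum_{\alpha\in X_{\fa,1}}\chi_R(\alpha)\frac{\ov{\alpha}}{|\alpha|^{2s}}.
\end{equation}
Write $[\,\cdot\,]$ for $1$ or $0$, according as the enclosed condition holds or fails. For every $\alpha\in\CO_K$,
$$
\chi_r(\alpha)=2\,[\chi_r(\alpha)=1]+[r\mid\alpha]-1 .
$$
We multiply these identities over all $r\mid R$ and expand. With $\nu(d)$ denoting the number of prime factors of $d$, the inner sum in \eqref{classes} becomes
\begin{equation}\label{expand}
\sum_{def=R}2^{\nu(d)}(-1)^{\nu(f)}Z(X_{\fa,d}\cap e\CO_K,s).
\end{equation}
Put $e^*=\prod_{r\mid e}(-r)$. Each $r$ is inert in $K$, so that $\epsilon(r)=\left(\frac rq\right)=\left(\frac{-q}{r}\right)=-1$, and hence $\epsilon(e^*)=1$. Also $\chi_r(e^*)=\left(\frac{e^2}{r}\right)=1$ for $r\mid d$, and $e^*$ is prime to $\fa$. It follows that $X_{\fa,d}\cap e\CO_K=e^*X_{\fa,d}$, whence
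$$
Z(X_{\fa,d}\cap e\CO_K,s)=(-1)^{\nu(e)}e^{1-2s}Z(X_{\fa,d},s).
$$
So \eqref{expand} is equal to
$$
\sum_{d\mid R}2^{\nu(d)}Z(X_{\fa,d},s)\prod_{r\mid R/d}(-1-r^{1-2s}).
$$
We insert this in \eqref{classes} and continue analytically to $s=1$. As $\nu(d)+\nu(R/d)=k$, the formula follows.
\end{proof}

\begin{thm}\label{cong}
For every prime $q\equiv 7\bmod 8$, every $R=r_1\cdots r_k\in\fR$, and each of the $h$ characters $\phi$, we have
$$
\frac{L(\ov{\phi}_R,1)}{2^{k-1}\Omega}\equiv S\bmod 2\msi ,
$$
and therefore $L(\ov{\phi}_R,1)\neq0$.
\end{thm}

\begin{proof}
Since every $r$ is $\equiv 1\bmod 4$, each $u_d$ is a quotient of odd integers. Moreover $\phi_R(\fa)=\pm\phi(\fa)$ lies in $\msi$. Propositions \ref{formula} and \ref{density}, followed by \eqref{count}, now give
$$
\frac{L(\ov{\phi}_R,1)}{2^{k-1}\Omega}\equiv\sum_{\fa\in\fC}\phi(\fa)\sum_{d\mid R}\delta(X_{\fa,d})\equiv\sum_{\fa\in\fC}\phi(\fa)=S\bmod 2\msi .
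$$
By Lemma \ref{trace}, $S$ does not lie in $2\msi$, so the left hand side is not zero.
\end{proof}

\noindent In view of \eqref{deuring}, this proves Theorem \ref{main}.

\medskip

The congruence also contains the valuation formula of \cite{CL2}, Theorem 4.1, and \cite{KL}, Theorem 1.1, which is stated there for an unramified degree one prime of $T$ above $2$. Let $\Omega_\infty\CO_K$ be the period lattice of a global minimal Weierstrass equation for $A/H$ (see \cite{Gross82}).

\begin{cor}\label{val}
Let $\fP$ be any prime of $T$ with residue field $\BF_2$, and let $v$ be a valuation of $\ov{\BQ}$ above $\fP$, normalized by $v(2)=1$. Then $v(\sqrt{R}\,L(\ov{\phi}_R,1)/\Omega_\infty)=k-1$.
\end{cor}

\begin{proof}
For $\fa\in\fC$, the number $\phi(\fa)$ is a unit at $\fP$, and so is $\equiv1\bmod\fP$. Thus $S\equiv h\equiv 1\bmod\fP$, and Theorem \ref{cong} gives $v(L(\ov{\phi}_R,1)/\Omega)=k-1$. Now $(\Omega/\Omega_\infty)^{12}$ is the quotient of the discriminant of the minimal equation by that of \eqref{model}, and both discriminants are units of $\msi$. Hence $v(\Omega/\Omega_\infty)=0$. Also $v(\sqrt R)=0$, since $R$ is odd.
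\end{proof}

To illustrate Theorem \ref{cong}, let $q=23$, so that $h=3$. The prime $3$ splits in $K$, and one of its factors $\fa$ is a non-principal ideal with $\fa^3=(2+\sqrt{-23})$. For every $R\in\fR$ we may take $\fC=\{\CO_K,\fa,\fa^2\}$. As $2$ is a square modulo $23$, the three characters $\phi$ correspond to the three cube roots $t=\phi(\fa)$ of $2+\sqrt{-23}$, and the congruence reads
$$
\frac{L(\ov{\phi}_R,1)}{2^{k-1}\Omega}\equiv 1+t+t^2\bmod 2\msi .
$$
The right hand side has trace $3$ from $K(t)$ to $K$, and so is not divisible by $2$. Since $(t-1)(1+t+t^2)=1+\sqrt{-23}$ lies in $2\CO_K$, it is a unit at exactly those places above $2$ where $t$ reduces to $1$.

\end{document}
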